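\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\tst}{t_{\mathrm{st}}}

\title{Metastability of Planar Travelling Waves in Stochastic\\ Reaction-Diffusion Systems via a Quadratic Lyapunov Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

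\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of van den Bosch and Hupkes: a spectrally stable planar wave on a cylinder survives multiplicative noise of strength $\sigma$ for times that are exponential in $\sigma^{-2}$. We keep their hypotheses, phase and exit time, and include the critical case of a cubic nonlinearity in $H^1$ in four dimensions. The proof applies It\^o's formula to the exponential of a single quadratic form, obtained by adding to the Sobolev norm the solution of a Lyapunov equation in $L^2$. No stochastic convolution occurs, so that time transformations, forward integrals, maximal inequalities and chaining are not needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper we revisit the stability of planar travelling waves for the system
\begin{equation}\label{eq:u}
 \dd u=[\Delta u+f(u)+\sigma^2h(u)]\,\dd t+\sigma g(u)\,\dd W^Q_t .
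\end{equation}
Here $u(x,y,t)\in\R^n$, and $(x,y)$ ranges over the cylinder $\cD=\R\times\mathbb T^{d-1}$, with $d\ge1$ and $\mathbb T$ a circle of any length $|\mathbb T|$. The spatial covariance $Q$ of the noise is a convolution operator, and the term $\sigma^2h$ leaves room for a Stratonovich correction. For $\sigma=0$ we suppose that there is a wave $\Phi_0(x-c_0t)$ that is spectrally stable on the line.

\paragraph{Main result}
Noise makes the position of the wave wander. One therefore studies the perturbation
\[
 v(x,y,t)=u(x+\gamma(t),y,t)-\Phi_\sigma(x),
\]
where the phase $\gamma$ solves a scalar SDE and $\Phi_\sigma=\Phi_0+\mathcal O(\sigma^2)$ is a corrected profile. Both were introduced by Hamster and Hupkes \cite{HH19,HH20a}. Write $\tst(\eta)$ for the first time at which
\begin{equation}\label{eq:N}
 N(t)=\|v(t)\|_{H^k}^2+\int_0^te^{-\epsilon(t-s)}\|v(s)\|_{H^{k+1}}^2\,\dd s
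\end{equation}
exceeds $\eta$. Our aim is to reprove the following result.

\begin{theorem}[{van den Bosch and Hupkes \cite[Thm.~2.6]{BH}; see Theorem \ref{thm:main}}]\label{thm:intro}
Under the hypotheses of \S\ref{sec:main} there is a constant $0<\mu<1$ such that
\[
 \mathbb P(\tst(\eta)<T)\le 2T\exp(-\mu\eta/\sigma^2)
\]
whenever $\sigma$ and $\eta$ are small, $T\ge2$ and $\|u(0)-\Phi_\sigma\|_{H^k}^2<\mu\eta$.
\end{theorem}

Our version is slightly more general. It allows every $\epsilon>0$, and every reference profile within distance $\sigma$ of $\Phi_0$ in place of $\Phi_\sigma$.

\paragraph{Mild formulations}
The proof in \cite{BH} extends the one-dimensional analysis in \cite{HH19,HH20a,HH20b} and rests on Duhamel's formula. Since $\gamma$ has quadratic variation, the equation for $v$ contains $\partial_x^2v$ with a solution-dependent coefficient. A random time change moves this coefficient to the transverse Laplacian. The resulting stochastic convolutions have anticipating integrands, and are treated as forward integrals. They are estimated by means of the $H^\infty$-calculus, a maximal regularity bound developed for the purpose, and chaining. The supremum estimates were later streamlined in \cite{BHH}, and the whole space was considered in \cite{BH2}, still within a mild formulation.

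Exponentially long stability has also been obtained for other notions of phase, by MacLaurin \cite{Mac} and by van Winden \cite{vW}. The concise argument in \cite{vW} resets the phase at regular times and applies a tail bound for stochastic convolutions on each interval. It uses no smoothing, and hence does not address the integral in \eqref{eq:N}. It also requires the nonlinearity to map the state space into itself, which a cubic does not do on $H^1$ when $d\ge2$.

\paragraph{Energy method}
We work with the differential form of the equation throughout. Let $\cL$ be the linearisation about the wave and $\Pi$ the projection that removes its translational mode. For a large constant $\Lambda$, the form
\[
 \cB(v,v)=\|v\|_{H^k}^2+\Lambda\int_0^\infty\|e^{t\cL}\Pi v\|_{L^2}^2\,\dd t
\]
is equivalent to $\|v\|_{H^k}^2$ and satisfies $2\cB(v,\cL v)\le-\|v\|_{H^{k+1}}^2$ on the range of $\Pi$. This gain of one derivative absorbs the quasilinear term and the critical nonlinearity, supplies the integral in \eqref{eq:N}, and dominates the quadratic variation of $\cB(v,v)$. As a result there is a process $Y$, comparable to $N$, for which $\exp(\lambda Y/\sigma^2)$ has drift at most one. Markov's inequality then gives the theorem.

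Each of these ingredients has a history. Stannat \cite{St13,St14} and Lang and Stannat \cite{LS} applied It\^o's formula to a squared norm for scalar waves whose linearisation is already dissipative away from the translational mode. For systems such dissipativity is generally unavailable, which is a reason for the semigroup approach in \cite{HH19,BH}. The integral in $\cB$ is Lyapunov's classical remedy, carried over to Hilbert spaces by Datko \cite{Da}. Adapted norms were used for noisy limit cycles by Bressloff and MacLaurin \cite{BM}, and a different one serves in \cite[\S3.2]{BH} to prove a maximal inequality. Pairing a high-order energy estimate with low-order linear decay is familiar from viscous shock theory \cite{MZ}. Exponential martingales are a standard route to exit estimates; see Chow and Menaldi \cite{CM} for Hilbert spaces. Our contribution is the observation that these tools together yield the full theorem.

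No result from \cite{BH} is used in the proof. Besides textbook facts on Sobolev spaces, analytic semigroups and It\^o calculus, we quote only a local existence theorem of Agresti and Veraar \cite{AV}, which is also the source of the $H^k$-solutions in \cite{BH}.

\paragraph{Organisation}
The hypotheses and the precise statement are in \S\ref{sec:main}. We construct $\cB$ in \S\ref{sec:lin}, record routine bounds in \S\ref{sec:nl} and obtain local solutions in \S\ref{sec:var}. The equation for $v$ is derived in \S\ref{sec:pert}, and \S\ref{sec:stab} contains the stability argument. Appendix \ref{app:wave} confirms that $\Phi_\sigma$ is an admissible profile.

\section{Main results}\label{sec:main}

We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\cD)$ and give $H^s=H^s(\cD)$ the norm $\|v\|_s=\|(1-\Delta)^{s/2}v\|_{L^2}$, for vector- and matrix-valued functions alike. Passing to equivalent norms affects only the constants in Theorem \ref{thm:main}. The inner product $\langle\cdot,\cdot\rangle_k$ of $H^k$ extends to $H^{k+1}\times H^{k-1}$, with
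\begin{equation}\label{eq:pairing}
 |\langle v,z\rangle_k|\le\|v\|_{k+1}\|z\|_{k-1},\qquad
 \langle v,\Delta v\rangle_k=-\|v\|_{k+1}^2+\|v\|_k^2 .
\end{equation}
Functions of $x$ are also regarded as functions on $\cD$, and $[T_\gamma z](x,y)=z(x-\gamma,y)$. Constants $C$ may change from line to line and depend only on the data in the hypotheses below. Constants $C_R$ may also depend on $R$.

\subsection{Deterministic setup}

The hypotheses are those of \cite{BH}, whose labels we keep, and they are in force throughout. We fix an integer $k$ and states $u_\pm\in\R^n$ with $f(u_\pm)=0$, and assume \emph{one} of the following two conditions. Note that $k\ge1$ and $f\in C^{k+2}$ in both cases.
\begin{itemize}
\item[(Hf-Lip)] $k>d/2$, $f\in C^{k+2}(\R^n;\R^n)$, and $f,Df,\dots,D^{k+1}f$ are globally Lipschitz.
\item[(Hf-Cub)] $k=1$, $1\le d\le4$, $f\in C^3(\R^n;\R^n)$, and $D^3f$ is bounded.
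\end{itemize}
The wave is subject to the next two conditions.
\begin{itemize}
\item[(HTw)] The pair $(\Phi_0,c_0)\in C^2(\R;\R^n)\times\R$ solves $\Phi_0''+c_0\Phi_0'+f(\Phi_0)=0$, and $|\Phi_0-u_\pm|+|\Phi_0'|$ decays exponentially as $x\to\pm\infty$.
\item[(HS)] Zero is an algebraically simple eigenvalue of $\cL_\tw=\partial_x^2+c_0\partial_x+Df(\Phi_0)$, acting in $L^2(\R)$ with domain $H^2(\R)$. The rest of the spectrum lies in $\{\operatorname{Re}\lambda<-2\nu\}$ for some $\nu>0$.
\end{itemize}
Differentiating the wave equation shows that the derivatives of $\Phi_0$ of orders $1,\dots,k+2$ decay exponentially. By (HS), the kernel of the adjoint of $\cL_\tw$ is spanned by a function $\psi\in H^2(\R)$ that is not orthogonal to $\Phi_0'$. We normalise it on the cylinder. With $\cL=\cL_\tw+\Delta_y$ we then have
\begin{equation}\label{eq:psi}
 \langle\Phi_0',\psi\rangle=1,\qquad \langle\cL v,\psi\rangle=0\quad\text{for all }v\in H^2 .
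\end{equation}

\subsection{Stochastic setup}

The noise has $m\ge1$ components and covariance $Qz=q*z$.
\begin{itemize}
\item[(Hq)] $q\in H^\ell(\cD;\R^{m\times m})\cap L^1(\cD;\R^{m\times m})$ for an integer $\ell>2k+d/2$. The function $q$ is even, its values are symmetric, and the values of its Fourier transform $\hat q$ are non-negative definite.
\item[(HSt)] $g\in C^{k+1}(\R^n;\R^{n\times m})$, $g(u_\pm)=0$, and $g,Dg,\dots,D^{k+1}g$ are globally Lipschitz.
\item[(HCor)] $h\in C^k(\R^n;\R^n)$, $h(u_\pm)=0$, and $h,Dh,\dots,D^kh$ are globally Lipschitz.
\end{itemize}
Let $(e_j)$ be an orthonormal basis of $L^2(\cD;\R^m)$ and put $\xi_j=Q^{1/2}e_j$. The noise term in \eqref{eq:u} stands for $\sigma\sum_jg(u)\xi_j\,\dd\beta_j$, where the $\beta_j$ are independent Brownian motions for a filtration that satisfies the usual conditions.

\subsection{Overview}\label{sec:overview}

\paragraph{Step 1: The phase}
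Given $u\in\Phi_0+H^{k+1}$ and $\gamma\in\R$, we write
\[
 U=T_{-\gamma}u,\qquad g_j=T_{-\gamma}[g(u)\xi_j],\qquad
 \chi=\big[\max\{\tfrac12,\langle\partial_xU,\psi\rangle\}\big]^{-1},
\]
and define
\begin{equation}\label{eq:coeff}
\begin{aligned}
 b_j&=-\chi\langle g_j,\psi\rangle, &\qquad
 \cC&=h(U)+\textstyle\sum_j\big[\tfrac12b_j^2\,\partial_x^2U+b_j\,\partial_xg_j\big],\\
 a&=-\chi\langle F,\psi\rangle, &
 F&=\Delta U+c_0\partial_xU+f(U)+\sigma^2\cC .
\end{aligned}
\end{equation}
The series converge by Lemmas \ref{lem:noise} and \ref{lem:fgh}. The phase is the solution of
\begin{equation}\label{eq:gamma}
 \dd\gamma=(c_0+a)\,\dd t+\sigma\textstyle\sum_jb_j\,\dd\beta_j .
\end{equation}

\begin{remark}
In \cite[App.~A]{BH} the maximum is replaced by smooth cut-offs, and the explicit $c_0$ in $F$ and in \eqref{eq:gamma} by a corrected speed $c_\sigma$. While $\|U-\Phi_0\|_0$ stays below a fixed constant, no cut-off is active and $\chi\langle\partial_xU,\psi\rangle=1$, so that the speed cancels from the drift. The two phase equations are then identical, and for small $\sigma$ and $\eta$ they produce the same exit time.
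\end{remark}

\paragraph{Step 2: Local solutions}
We need no global existence theory.

\begin{proposition}[see \S\ref{sec:var}]\label{prop:exist}
Let $0\le\sigma\le1$, $u_0\in\Phi_0+H^k$ and $\gamma_0\in\R$. Then \eqref{eq:u} has a unique maximal solution $u=\Phi_0+z$ with $u(0)=u_0$ and, almost surely,
\[
 z\in C([0,\tau_\infty);H^k)\cap L^2_{\rm loc}([0,\tau_\infty);H^{k+1}).
\]
Almost surely on $\{\tau_\infty<\infty\}$ we have
\begin{equation}\label{eq:blowup}
 \sup_{t<\tau_\infty}\|z(t)\|_k^2+\int_0^{\tau_\infty}\|z(t)\|_{k+1}^2\,\dd t=\infty .
\end{equation}
Moreover, \eqref{eq:gamma} has a unique continuous adapted solution on $[0,\tau_\infty)$ with $\gamma(0)=\gamma_0$.
\end{proposition}

\paragraph{Step 3: The perturbation}
We compare $U$ with any profile $\Phi=\Phi(x)$ that meets the following condition.
\begin{itemize}
\item[(H$\Phi$)] $\|\Phi-\Phi_0\|_{k+1}\le\sigma$.
\end{itemize}
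For small $\sigma$ this includes the profile $\Phi_\sigma$ of \cite{BH}; see Appendix \ref{app:wave}. We set $v=U-\Phi$, define $N$ by \eqref{eq:N}, and put
\[
 \tst(\eta)=\tau_\infty\wedge\inf\{0\le t<\tau_\infty:N(t)>\eta\}.
\]
Blow-up thus counts as an exit, but Proposition \ref{prop:v} shows that it never comes first.

The initial phase is chosen to make $v(0)$ orthogonal to $\psi$. The function $\rho(\gamma)=\langle T_{-\gamma}u_0-\Phi,\psi\rangle$ satisfies
\[
 |\rho(0)|\le C\|u_0-\Phi\|_k,\qquad
 |\rho'(\gamma)-1|=|\langle\partial_xu_0,T_\gamma\psi\rangle-1|\le C\big(|\gamma|+\sigma+\|u_0-\Phi\|_k\big).
\]
If $\sigma$ and $\|u_0-\Phi\|_k$ are small, then $\rho'\ge\frac12$ on a fixed interval around the origin, and $\rho$ has exactly one zero $\gamma_0$ there, with $|\gamma_0|\le2|\rho(0)|$. For this choice $\langle v(0),\psi\rangle=0$, and
\begin{equation}\label{eq:v0}
 \|v(0)\|_k=\|u_0-T_{\gamma_0}\Phi\|_k\le\|u_0-\Phi\|_k+|\gamma_0|\,\|\Phi'\|_k\le C_0\|u_0-\Phi\|_k
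\end{equation}
with a fixed constant $C_0\ge1$.

\paragraph{Step 4: The exit estimate}
For $\sigma=0$ the exponentials below are to be read as zero.

\begin{proposition}[see \S\ref{sec:stab}]\label{prop:exit}
Fix $\epsilon>0$. There exist $r,\mu_0\in(0,1)$ with the following property. If $0\le\sigma\le r$, $0<\eta\le r^2$, \textnormal{(H$\Phi$)} holds, $\langle v(0),\psi\rangle=0$ and $\|v(0)\|_k^2\le\mu_0\eta$, then
\[
 \mathbb P(\tst(\eta)\le T)\le(1+T)\exp(-\mu_0\eta/\sigma^2)\qquad\text{for all }T\ge0 .
\]
\end{proposition}

\begin{theorem}\label{thm:main}
Assume \textnormal{(Hf-Lip)} or \textnormal{(Hf-Cub)}, as well as \textnormal{(HTw)}, \textnormal{(HS)}, \textnormal{(Hq)}, \textnormal{(HSt)} and \textnormal{(HCor)}, and fix $\epsilon>0$. There exist $0<\mu<1$ and $\delta_\eta,\delta_\sigma>0$ for which the following holds. Let $0<\eta\le\delta_\eta$ and $0\le\sigma\le\delta_\sigma$, let $\Phi$ be $\Phi_\sigma$ or any other profile satisfying \textnormal{(H$\Phi$)}, and let $\|u_0-\Phi\|_k^2<\mu\eta$. Then, with $\gamma_0$ as in Step 3,
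\[
 \mathbb P(\tst(\eta)\le T)\le(1+T)\exp(-\mu\eta/\sigma^2)\qquad\text{for all }T\ge0 .
\]
In particular, Theorem \ref{thm:intro} holds.
\end{theorem}

\begin{proof}
Take $\mu=\mu_0/C_0^2$, and take $\delta_\eta\le r^2$ and $\delta_\sigma\le r$ so small that Step 3 and Lemma \ref{lem:wave} apply. By \eqref{eq:v0} the assumptions of Proposition \ref{prop:exit} are met.
\end{proof}

\section{The linear flow and its Lyapunov form}\label{sec:lin}

This section contains the only use of the spectral gap in the stability argument. As lower-order perturbations of the Laplacian, $\cL_\tw$ and $\cL$ generate analytic semigroups $S_\tw(t)$ on $L^2(\R)$ and $S(t)$ on $L^2(\cD)$. By \eqref{eq:psi}, the operator $\Pi v=v-\langle v,\psi\rangle\Phi_0'$ is a bounded projection of $L^2(\cD)$ onto the orthogonal complement of $\psi$.

\begin{lemma}\label{lem:decay}
There is a $\nu_0>0$ such that $\|S(t)\Pi v\|_0\le Ce^{-\nu_0t}\|v\|_0$ for all $v\in L^2$ and $t\ge0$.
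\end{lemma}

\begin{proof}
By (HS), the part of $\cL_\tw$ in the invariant subspace $\{\psi\}^\perp\subset L^2(\R)$ has its spectrum in $\{\operatorname{Re}\lambda<-2\nu\}$. The growth bound of an analytic semigroup equals its spectral bound \cite[Cor.~IV.3.12]{EN}, so $S_\tw(t)$ has norm at most $Ce^{-\nu t}$ on this subspace. Since $S_\tw(t)\Phi_0'=\Phi_0'$, it is uniformly bounded on all of $L^2(\R)$.

Now expand $\Pi v$ in a Fourier series in $y$. On the mode where $-\Delta_y$ has eigenvalue $\kappa$, the operator $S(t)$ acts as $e^{-\kappa t}S_\tw(t)$. The zero mode belongs to $\{\psi\}^\perp$, and all other modes have $\kappa\ge4\pi^2/|\mathbb T|^2$. Parseval's identity gives the claim with $\nu_0=\min\{\nu,4\pi^2/|\mathbb T|^2\}$.
\end{proof}

It follows that
\[
 \cB_0(v,z)=\int_0^\infty\langle S(t)\Pi v,S(t)\Pi z\rangle\,\dd t
\]
is a bounded, symmetric and non-negative bilinear form on $L^2$.

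\begin{proposition}[Lyapunov form]\label{prop:B}
There is a $\Lambda>0$ such that $\cB(v,z)=\langle v,z\rangle_k+\Lambda\cB_0(v,z)$ has the following properties:
\begin{enumerate}[\upshape(i)]
\item $\|v\|_k^2\le\cB(v,v)\le C\|v\|_k^2$ for $v\in H^k$;
\item $|\cB(v,z)|\le C\|v\|_{k+1}\|z\|_{k-1}$ for $v\in H^{k+1}$ and $z\in H^{k-1}$;
\item $2\cB(v,\cL v)\le-\|v\|_{k+1}^2$ for $v\in H^{k+1}$ with $\langle v,\psi\rangle=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Items (i) and (ii) hold for any $\Lambda>0$, because $k\ge1$. Multiplication by $Df(\Phi_0)$ is bounded on $H^k$. Hence \eqref{eq:pairing} and the interpolation inequality $\|v\|_k\le\delta\|v\|_{k+1}+C_\delta\|v\|_0$ give
\begin{equation}\label{eq:garding}
 2\langle v,\cL v\rangle_k\le-2\|v\|_{k+1}^2+C\|v\|_k\|v\|_{k+1}\le-\|v\|_{k+1}^2+\Lambda\|v\|_0^2
\end{equation}
for a suitable $\Lambda$. If $v$ is as in (iii), then $v$ lies in the domain $H^2$ of $\cL$, and $\Pi$ fixes both $v$ and $\cL v$. Therefore
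\[
 2\cB_0(v,\cL v)=\int_0^\infty\frac{\dd}{\dd t}\|S(t)v\|_0^2\,\dd t=-\|v\|_0^2 .
\]
Multiply this by $\Lambda$ and add it to \eqref{eq:garding}.
\end{proof}

\section{Bounds on nonlinearities}\label{sec:nl}

The estimates in this section are standard, and versions of them appear in \cite{HH20a} and \cite[\S4]{BH}. We prove the few that we need.

\begin{lemma}\label{lem:noise}
For every $z\in H^k(\cD;\R^{n\times m})$ we have $\sum_j\|z\xi_j\|_k^2\le C\|z\|_k^2$.
\end{lemma}

\begin{proof}
The operator $Q^{1/2}$ is convolution with the kernel $p$ whose symbol is the square root of that of $q$. Integrating over the dual group of $\cD$ and using Cauchy--Schwarz, we find
\[
 \|p\|_k^2\le C\int(1+|\omega|^2)^k|\hat q(\omega)|\,\dd\omega
 \le C\|q\|_\ell\Big[\int(1+|\omega|^2)^{2k-\ell}\,\dd\omega\Big]^{1/2},
\]
which is finite since $\ell>2k+d/2$. For $|\alpha|\le k$ we have $\partial^\alpha\xi_j=(\partial^\alpha p)*e_j$, so Parseval's identity yields $\sum_j|\partial^\alpha\xi_j(x,y)|^2=\|\partial^\alpha p\|_0^2$ at every point of $\cD$. The Leibniz rule finishes the proof.
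\end{proof}

\begin{lemma}\label{lem:comp}
Let $s$ be an integer with $d/2<s\le k+1$, and let $\Theta$ be a $C^s$-function on $\R^n$ with $D^s\Theta$ locally Lipschitz. If $\|w\|_s,\|\tilde w\|_s\le R$, then
\[
 \|\Theta(\Phi_0+w)-\Theta(\Phi_0+\tilde w)\|_s\le C_R\|w-\tilde w\|_s .
\]
\end{lemma}

\begin{proof}
We use the embedding $H^s\hookrightarrow L^\infty$ and the product inequality
\begin{equation}\label{eq:product}
 \|\partial^{\alpha_1}w_1\cdots\partial^{\alpha_l}w_l\|_0\le C\|w_1\|_s\cdots\|w_l\|_s,\qquad|\alpha_1|+\dots+|\alpha_l|\le s;
\end{equation}
see \cite[Ch.~13, \S3]{Ta}. For $|\alpha|\le s$, the derivative $\partial^\alpha\Theta(\Phi_0+w)$ is a finite sum of terms $D^l\Theta(\Phi_0+w)[y_1,\dots,y_l]$ with $0\le l\le s$, in which the $y_i$ are derivatives of $\Phi_0$ or $w$ of total order $|\alpha|$. Replace $w$ by $\tilde w$ in one place at a time. The derivatives of $\Phi_0$ are bounded, and $D^l\Theta$ is bounded and Lipschitz on the relevant ball. Each difference is therefore pointwise at most $C_R$ times a product as in \eqref{eq:product}, with one factor formed from $w-\tilde w$ and the others from $w$ or $\tilde w$.
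\end{proof}

We write $\cN(w)=f(\Phi_0+w)-f(\Phi_0)-Df(\Phi_0)w$. In the next lemma we also abbreviate $[\Theta]=\Theta(\Phi_0+w)-\Theta(\Phi_0+\tilde w)$. The bounds \eqref{eq:lip} serve only for local existence.

\begin{lemma}\label{lem:fgh}
For $w,\tilde w\in H^{k+1}$ with $\|w\|_k,\|\tilde w\|_k\le R$ we have
\begin{equation}\label{eq:growth}
 \|g(\Phi_0+w)\|_k+\|h(\Phi_0+w)\|_k\le C_R,\qquad
 \|\cN(w)\|_{k-1}\le C_R\|w\|_k\|w\|_{k+1},
\end{equation}
together with
\begin{equation}\label{eq:lip}
\begin{aligned}
 \|[f]\|_{k-1}+\|[h]\|_{k-1}&\le C_R\big(1+\|w\|_{k+1/3}^2+\|\tilde w\|_{k+1/3}^2\big)\|w-\tilde w\|_{k+1/3},\\
 \|[g]\|_k&\le C_R\big(1+\|\tilde w\|_{k+1/2}\big)\|w-\tilde w\|_{k+1/2}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The functions $f$, $g$ and $h$ vanish at $u_\pm$, so $f(\Phi_0)$, $g(\Phi_0)$ and $h(\Phi_0)$ belong to $H^k$.

Under (Hf-Lip), we apply Lemma \ref{lem:comp} with $s=k$ to $f$, $g$ and $h$. This gives \eqref{eq:lip} and, with $\tilde w=0$, the first bound in \eqref{eq:growth}. Applying it to $Df$ in
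\[
 \cN(w)=\int_0^1\big(Df(\Phi_0+tw)-Df(\Phi_0)\big)w\,\dd t
\]
and recalling that $H^k$ is an algebra, we get $\|\cN(w)\|_k\le C_R\|w\|_k^2$.

Under (Hf-Cub), we have $k=1$ and $d\le4$, and hence
\[
 H^1\hookrightarrow L^4,\qquad H^{4/3}\hookrightarrow L^6,\qquad H^{3/2}\hookrightarrow L^8\cap W^{1,8/3}.
\]
The first bound in \eqref{eq:growth} follows from the chain rule, since $Dg$ and $Dh$ are bounded. From $|\cN(w)|\le C(|w|^2+|w|^3)$ and interpolation we obtain the second:
\[
 \|\cN(w)\|_0\le C\big(\|w\|_1^2+\|w\|_{4/3}^3\big)\le C\big(\|w\|_1^2+\|w\|_1^2\|w\|_2\big).
\]
Finally, we have the pointwise bounds
\begin{gather*}
 |[f]|\le C(1+|w|^2+|\tilde w|^2)|w-\tilde w|,\qquad |[g]|+|[h]|\le C|w-\tilde w|,\\
 |\nabla[g]|\le C|\nabla(w-\tilde w)|+C(1+|\nabla\tilde w|)|w-\tilde w| .
\end{gather*}
They imply \eqref{eq:lip} by H\"older's inequality, with $\frac12=\frac16+\frac16+\frac16$ and $\frac12=\frac38+\frac18$.
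\end{proof}

\section{Variational solutions}\label{sec:var}

We use the following special case of \cite[Thm.~3.3]{AV}. It is purely local in time and involves no stability assumption.

\begin{theorem}[Agresti and Veraar]\label{thm:AV}
Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple of Hilbert spaces and write $V_\vartheta=[V^*,V]_\vartheta$. Let $A:V\to V^*$ be bounded and linear, with $\langle Az,z\rangle_{V^*;V}\le-\|z\|_V^2+\|z\|_H^2$. Suppose that $G_1:V\to V^*$ and $G_2:V\to HS(\ell^2;H)$ satisfy
\[
 \|G_i(z)-G_i(\tilde z)\|\le C_R\big(1+\|z\|_{V_{\vartheta_i}}^{\rho_i}+\|\tilde z\|_{V_{\vartheta_i}}^{\rho_i}\big)\|z-\tilde z\|_{V_{\vartheta_i}}
\]
for all $R>0$ and $\|z\|_H,\|\tilde z\|_H\le R$, where $\rho_i\ge0$, $\frac12<\vartheta_i<1$ and $(2\vartheta_i-1)(\rho_i+1)\le1$. Then for each initial value in $H$ the equation
\[
 \dd z=[Az+G_1(z)]\,\dd t+G_2(z)\,\dd W,\qquad W=(\beta_j)_j,
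\]
has a unique maximal solution, with paths in $C([0,\tau_\infty);H)\cap L^2_{\rm loc}([0,\tau_\infty);V)$. Almost surely on $\{\tau_\infty<\infty\}$, the quantity $\sup_{t<\tau_\infty}\|z\|_H^2+\int_0^{\tau_\infty}\|z\|_V^2\,\dd t$ is infinite.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Take $(V,H,V^*)=(H^{k+1},H^k,H^{k-1})$, so that $V_\vartheta=H^{k-1+2\vartheta}$, together with
\[
 A=\Delta,\qquad G_1(z)=\Phi_0''+(f+\sigma^2h)(\Phi_0+z),\qquad G_2(z)=\big(\sigma g(\Phi_0+z)\xi_j\big)_j .
\]
By \eqref{eq:pairing}, \eqref{eq:lip} and Lemma \ref{lem:noise}, Theorem \ref{thm:AV} applies with $(\rho_1,\vartheta_1)=(2,\frac23)$ and $(\rho_2,\vartheta_2)=(1,\frac34)$. This proves the statements about $u$.

With $u$ known, \eqref{eq:gamma} is a scalar equation with random coefficients. These depend on $\gamma$ only through the inner products of $T_\gamma\psi$ with
\[
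 \partial_xu,\quad g(u)\xi_j,\quad\partial_x[g(u)\xi_j],\quad h(u),\quad f(u),\quad\partial_x^2u,\quad\Delta u,
\]
and the last three enter only $a$, and do so linearly. The map $\gamma\mapsto T_\gamma\psi\in L^2$ is bounded and Lipschitz. For $\|z\|_k\le R$, Lemma \ref{lem:noise} and \eqref{eq:growth} thus show that $(b_j)\in\ell^2$ and $a$ are bounded and Lipschitz in $\gamma$, with constants $C_R$ and $C_R(1+\|z\|_{k+1})$ respectively. Stop at the time when $t+\|z(t)\|_k^2+\int_0^t\|z\|_{k+1}^2\,\dd s$ first reaches $R^2$. Up to this time Cauchy--Schwarz gives
\[
 \Big[\int_0^t|a(\gamma)-a(\tilde\gamma)|\,\dd s\Big]^2+\int_0^t\sum_j|b_j(\gamma)-b_j(\tilde\gamma)|^2\,\dd s\le C_R\int_0^t|\gamma-\tilde\gamma|^2\,\dd s,
\]
so the usual Picard iteration provides a unique solution. Now let $R\to\infty$.
\end{proof}

\section{Evolution of the perturbation}\label{sec:pert}

The drift and the noise in the equation for $v$ will be
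\[
 \cR=F+a\,\partial_xU,\qquad \cS_j=g_j+b_j\,\partial_xU .
\]
We measure $\cR-\cL v$ in $H^{k-1}$. In this norm the second-order part of $\sigma^2\cC$ is just one more small error term.

\begin{lemma}\label{lem:RS}
There exist $r_0\in(0,\frac12]$ and $C$ with the following property. Assume \textnormal{(H$\Phi$)}, let $\gamma\in\R$ and $v\in H^{k+1}$, and put $u=T_\gamma(\Phi+v)$. If $\max\{\sigma,\|v\|_k\}\le r\le r_0$, then $\langle\cR,\psi\rangle=\langle\cS_j,\psi\rangle=0$ and
\begin{align}
 |a|+\|\cR-\cL v\|_{k-1}&\le C\big(\sigma+r\|v\|_{k+1}\big),\label{eq:R}\\
 \textstyle\sum_jb_j^2\le C,\qquad\sum_j\|\cS_j\|_k^2&\le C\big(1+\|v\|_{k+1}^2\big).\label{eq:S}
\end{align}
\end{lemma}

\begin{proof}
Write $X=\|v\|_{k+1}$ and $w=U-\Phi_0=v+(\Phi-\Phi_0)$. Then
\[
 \|w\|_k\le2r\le1,\qquad\|w\|_{k+1}\le X+\sigma,\qquad\|\partial_xU\|_{k-1}\le C,\qquad\|\partial_xU\|_k\le C(1+X).
\]
For small $r_0$ we have $\langle\partial_xU,\psi\rangle\ge1-2r\|\psi\|_0\ge\frac12$. Hence $\chi\langle\partial_xU,\psi\rangle=1$, and the orthogonality relations follow from the definitions of $a$ and $b_j$.

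Shifts preserve Sobolev norms, so Lemma \ref{lem:noise} and \eqref{eq:growth} give $\sum_j\|g_j\|_k^2\le C\|g(U)\|_k^2\le C$. This implies \eqref{eq:S}, and also $\|\cC\|_{k-1}\le C(1+X)$. By the wave equation in (HTw),
\[
 F-\cL v=\cL(\Phi-\Phi_0)+\cN(w)+\sigma^2\cC .
\]
Using (H$\Phi$) and \eqref{eq:growth}, we obtain
\[
 \|F-\cL v\|_{k-1}\le C\sigma+Cr(X+\sigma)+C\sigma^2(1+X)\le C(\sigma+rX).
\]
By \eqref{eq:psi} we have $a=-\chi\langle F-\cL v,\psi\rangle$. Thus $|a|$ and $\|a\,\partial_xU\|_{k-1}$ obey the same bound, which proves \eqref{eq:R}.
\end{proof}

\begin{proposition}\label{prop:v}
Assume \textnormal{(H$\Phi$)}, $\sigma\le r_0$, $\|v(0)\|_k^2<\eta\le r_0^2$ and $\langle v(0),\psi\rangle=0$, and write $\tau=\tst(\eta)$. Almost surely, the following statements hold:
\begin{enumerate}[\upshape(i)]
\item if $\tau<\infty$, then $\tau<\tau_\infty$ and $N(\tau)=\eta$;
\item up to time $\tau$ we have $\langle v,\psi\rangle=0$ and, as an identity in $L^2$,
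\begin{equation}\label{eq:v}
 \dd v=\cR\,\dd t+\sigma\textstyle\sum_j\cS_j\,\dd\beta_j .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Shifts are strongly continuous, so $v$ has the same path regularity as $z$, and $N$ is continuous on $[0,\tau_\infty)$. For $t<\tau$ we have
\begin{equation}\label{eq:apriori}
 \|v(t)\|_k^2\le\eta,\qquad\int_0^t\|v(s)\|_{k+1}^2\,\dd s\le\eta e^{\epsilon t}.
\end{equation}
Together with the bounds on $a$ and $b_j$ in Lemma \ref{lem:RS}, this shows that $\gamma$ is bounded on $[0,\tau)$ almost surely on $\{\tau<\infty\}$. Now $z=T_\gamma v+(T_\gamma\Phi-\Phi_0)$ and $\|T_\gamma\Phi-\Phi_0\|_{k+1}\le\sigma+C|\gamma|$. Hence \eqref{eq:blowup} excludes $\tau=\tau_\infty<\infty$, and (i) follows by continuity.

For (ii), fix $\zeta\in C_c^\infty(\cD;\R^n)$ and consider the function
\[
 \varphi(z,\gamma)=\langle\Phi_0+z,T_\gamma\zeta\rangle=\langle U,\zeta\rangle
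\]
on $L^2\times\R$. It is smooth, affine in $z$, and its derivatives are bounded on bounded sets. For $z\in H^2$ and $y\in H^1$ we have
\[
 D_z\varphi[y]=\langle T_{-\gamma}y,\zeta\rangle,\qquad
 \partial_\gamma D_z\varphi[y]=\langle\partial_xT_{-\gamma}y,\zeta\rangle,\qquad
 \partial_\gamma^i\varphi=\langle\partial_x^iU,\zeta\rangle\quad(i=1,2).
\]
Since $H^{k-1}\subset L^2$, the pair $(z,\gamma)$ is an It\^o process in $L^2\times\R$. It\^o's formula in Hilbert spaces \cite[Thm.~4.32]{DZ} gives
\begin{align*}
 \dd\langle U,\zeta\rangle
 &=\big\langle\Delta U+f(U)+\sigma^2h(U)+(c_0+a)\partial_xU,\zeta\big\rangle\,\dd t\\
 &\qquad+\sigma^2\textstyle\sum_j\big\langle\tfrac12b_j^2\partial_x^2U+b_j\partial_xg_j,\zeta\big\rangle\,\dd t
 +\sigma\sum_j\langle g_j+b_j\partial_xU,\zeta\rangle\,\dd\beta_j ,
\end{align*}
which is \eqref{eq:v} tested against $\zeta$. The integrals in \eqref{eq:v} exist in $L^2$ by Lemma \ref{lem:RS} and \eqref{eq:apriori}, so the identity follows by letting $\zeta$ run through a countable dense set. Pairing it with $\psi$ shows that $\langle v,\psi\rangle$ is constant.
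\end{proof}

\section{Nonlinear stability}\label{sec:stab}

We keep the notation $\tau=\tst(\eta)$ and $X=\|v\|_{k+1}$. All stochastic differentials in this section are taken up to time $\tau$.

\begin{lemma}[energy inequality]\label{lem:energy}
There exist $r\in(0,r_0]$ and $K\ge1$ such that, in the setting of Proposition \ref{prop:v} with $\sigma\le r$ and $\eta\le r^2$, we have $\cB(v,v)\le K\|v\|_k^2$ and
\begin{equation}\label{eq:energy}
 \dd\cB(v,v)\le\big[-\tfrac34X^2+K\sigma^2\big]\dd t+\dd M,\qquad
 \dd\langle M\rangle\le K\sigma^2X^2\,\dd t ,
\end{equation}
where $M$ is the martingale part of $\cB(v,v)$.
\end{lemma}

\begin{proof}
We have the identity
\begin{equation}\label{eq:ito}
 \dd\cB(v,v)=\big[2\cB(v,\cR)+\sigma^2\textstyle\sum_j\cB(\cS_j,\cS_j)\big]\dd t+\dd M,\qquad
 \dd M=2\sigma\sum_j\cB(v,\cS_j)\,\dd\beta_j .
\end{equation}
For the part $\cB_0$ this is It\^o's formula in $L^2$. For the part $\|v\|_k^2$ it is the usual variational It\^o formula, which can be checked directly here. Indeed, let $J_L$ be the Fourier projection onto frequencies of size at most $L$, apply It\^o's formula in $L^2$ to the bounded form $\|J_Lv\|_k^2$, and let $L\to\infty$. Dominated convergence applies because $X\|\cR\|_{k-1}$ and $\sum_j\|\cS_j\|_k^2$ are at most $C(1+X^2)$, which is controlled by \eqref{eq:apriori}.

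Since $\langle v,\psi\rangle=0$, Proposition \ref{prop:B} and Lemma \ref{lem:RS} bound the drift in \eqref{eq:ito} by
\[
 -X^2+CX(\sigma+rX)+C\sigma^2(1+X^2),
\]
with $C$ independent of $r$. We fix $r$ so that $C(r+r^2)\le\frac18$ and use $CX\sigma\le\frac18X^2+2C^2\sigma^2$. This gives the first bound in \eqref{eq:energy}. For the second, $\|v\|_k\le\min\{1,X\}$ implies
\[
 \textstyle\sum_j\cB(v,\cS_j)^2\le C\|v\|_k^2(1+X^2)\le2CX^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exit}]
Take $r$ and $K$ from Lemma \ref{lem:energy} and set
\[
 \alpha=\min\{\epsilon,\tfrac1{4K}\},\qquad\lambda=\alpha/K,\qquad\mu_0=\lambda/8 .
\]
We introduce the processes
\[
 I(t)=\int_0^te^{-\epsilon(t-s)}X(s)^2\,\dd s,\qquad Y=\cB(v,v)+\tfrac14I,
\]
and note that $\frac14N\le Y\le KN$. In view of Proposition \ref{prop:v}(i),
\begin{equation}\label{eq:ends}
 Y(0)\le K\mu_0\eta\le\eta/8,\qquad Y(\tau)\ge\eta/4\quad\text{on }\{\tau<\infty\}.
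\end{equation}
We have $\dd I=(X^2-\epsilon I)\,\dd t$ and $\alpha Y\le\frac14X^2+\frac\epsilon4I$. Hence \eqref{eq:energy} yields
\[
 \dd Y\le\big[-\tfrac14X^2-\alpha Y+K\sigma^2\big]\dd t+\dd M .
\]
If $\sigma=0$, then $Y$ is non-increasing and \eqref{eq:ends} forces $\tau=\infty$.

For $\sigma>0$ we consider $Z=\exp(\lambda Y/\sigma^2)$. By It\^o's formula, its drift is at most
\[
 \frac{\lambda Z}{\sigma^2}\Big[-\frac14X^2-\alpha Y+K\sigma^2+\frac{\lambda K}2X^2\Big]
 \le\alpha Z(1-\log Z)\le1 .
\]
Here we used $\lambda K=\alpha\le\frac14$ and the inequality $s(1-\log s)\le1$ for $s>0$. The stochastic integral in $\dd Z$ has mean zero, because $Z$ and $\langle M\rangle$ are bounded on $[0,T\wedge\tau]$ by \eqref{eq:apriori}. Using \eqref{eq:ends}, we conclude that
\[
 e^{2\mu_0\eta/\sigma^2}\,\mathbb P(\tau\le T)\le\mathbb E\,Z(T\wedge\tau)\le Z(0)+T\le(1+T)\,e^{\mu_0\eta/\sigma^2}.\qedhere
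\]
\end{proof}

\begin{remark}
The moment bound \cite[Prop.~2.5]{BH} follows as well. Let $0<\sigma\le r$, $\eta\le r^2$ and $\langle v(0),\psi\rangle=0$, and put $N^*=\sup_{t\le T\wedge\tst(\eta)}N(t)$. For $s>\|v(0)\|_k^2/\mu_0$ we have $\mathbb P(N^*>s)\le(1+T)e^{-\mu_0s/\sigma^2}$. Indeed, this is Proposition \ref{prop:exit} at level $s$ if $s\le\eta$, and otherwise the probability vanishes. Integrating this tail gives, for integers $p\ge1$,
\[
 \mathbb E[(N^*)^p]\le(3/\mu_0)^p\big[\|v(0)\|_k^{2p}+\sigma^{2p}\big(p!+\log(1+T)^p\big)\big].
\]
\end{remark}

\appendix

\section{The corrected wave profile}\label{app:wave}

For a function $\Phi$ of $x$, let $\cC(\Phi)$ denote the term $\cC$ in \eqref{eq:coeff} at $u=\Phi$ and $\gamma=0$. In our notation, the instantaneous stochastic wave $(\Phi_\sigma,c_\sigma)$ of \cite{HH19,BH} is a solution of
\begin{equation}\label{eq:wave}
 \Phi''+c\,\Phi'+f(\Phi)+\sigma^2\cC(\Phi)=0,\qquad
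 \|\Phi-\Phi_0\|_{H^{k+2}(\R)}+|c-c_0|\le K_*\sigma^2,
\end{equation}
with $K_*$ independent of $\sigma$. Our proof uses only the inequality. For completeness we recall the fixed point argument, due to \cite{HH19}, by which such a pair exists.

\begin{lemma}\label{lem:wave}
If $K_*$ is large, then \eqref{eq:wave} has a solution for all sufficiently small $\sigma\ge0$, and every solution satisfies \textnormal{(H$\Phi$)}.
\end{lemma}

\begin{proof}
The second claim is clear, since $CK_*\sigma^2\le\sigma$ for small $\sigma$. For the first, write $\Phi=\Phi_0+\phi$ and $c=c_0+\delta$. The equation becomes
\begin{equation}\label{eq:fix}
 \cL_\tw\phi+\delta\,\Phi_0'=-\cN(\phi)-\delta\,\phi'-\sigma^2\cC(\Phi_0+\phi).
\end{equation}
By (HS) and elliptic regularity, the left-hand side defines an isomorphism from the space $\{\phi\in H^{k+2}(\R):\langle\phi,\psi\rangle=0\}\times\R$ onto $H^k(\R)$.

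With $\zeta=g(\Phi)^\top\psi$ we have $b_j=-\chi\langle\xi_j,\zeta\rangle$, and therefore
\[
 \cC(\Phi)=h(\Phi)+\tfrac12\chi^2\langle Q\zeta,\zeta\rangle\,\Phi''-\chi\,\partial_x[g(\Phi)Q\zeta].
\]
This does not depend on $y$. By Young's inequality, $Q$ maps $L^1(\cD)$ boundedly into $H^\ell\subset H^{k+1}$. We now apply Lemma \ref{lem:comp} on the line, with $s=k$ for $h$ and $Df$ and with $s=k+1$ for $g$. It shows that $\phi\mapsto\cC(\Phi_0+\phi)$ is bounded and Lipschitz from the unit ball of $H^{k+2}(\R)$ into $H^k(\R)$, and that $\cN$ has Lipschitz constant at most $C\varrho$ on the ball of radius $\varrho\le1$. For $(\phi,\delta)$ in the ball of radius $\varrho$, the right-hand side of \eqref{eq:fix} thus has norm at most $C(\varrho^2+\sigma^2)$ and Lipschitz constant at most $C(\varrho+\sigma^2)$. The contraction principle applies with $\varrho=K_*\sigma^2$.
\end{proof}

\end{document}
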